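\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\ol}{\overline}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diam}{diam}

\title{On the functional central limit theorem for the Euler characteristic:
a short proof with applications to the bootstrap}
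\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the functional central limit theorem of Krebs,
Roycraft and Polonik for the Euler characteristic of the \v Cech and the
Vietoris-Rips filtration in the critical regime. One counting estimate yields
both asymptotic normality and tightness, for Poisson and binomial samples at
once, and for every bounded density. The same estimate recovers their
approximation theorems and improves their functional rate for the smooth
bootstrap.
\end{abstract}

\section{Introduction}
This note concerns the fluctuations of the Euler characteristic (EC) of a random
geometric complex, viewed as a function of the filtration parameter. The object
of interest is the process
\begin{equation}\label{E:Process}
 \ol\chi_n(t)=n^{-1/2}\big(\chi(\cK_{t,n})-\E[\chi(\cK_{t,n})]\big),
 \qquad t\in[0,T],
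\end{equation}
where $\cK_{t,n}$ is the \v Cech or Vietoris-Rips complex of a sample of mean
size $n$, dilated by $n^{1/d}$. Thomas and Owada \cite{TO} proved a functional
central limit theorem (FCLT) for the Vietoris-Rips complex of a Poisson sample.
Krebs, Roycraft and Polonik \cite[Theorem 3.4]{KRP} obtained the FCLT for both
complexes and for Poisson as well as binomial samples, assuming that the density
is a uniform limit of step functions on $[0,1]^d$. They also bounded the error of
the normal approximation at a fixed $t$ and the effect of a change of density,
which gives rates for the smooth bootstrap of Roycraft et al.\ \cite{RKP}.
Shi et al.\ \cite{SBP} later derived Kolmogorov bounds at a fixed $t$ from a
general theorem on stabilizing functionals.

Our main purpose is a short proof of the FCLT. In \cite{KRP} the
finite-dimensional limits come from a martingale central limit theorem, a passage
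from constant to piecewise constant to general densities, and de-Poissonization.
Tightness comes from a case analysis of fourfold products of martingale
differences, together with a density bound for the \v Cech filtration time due to
Divol and Polonik \cite{DP}. Positivity of the limit variance rests on a theorem
of Penrose and Yukich \cite{PY}.

We need none of these ingredients. Instead of decomposing space, we write the EC
as a sum over sets of \emph{labels} of sample points. Terms with disjoint label
sets are independent, so a cumulant involves only connected families of sets. In
such a family each additional label can be chosen in about $n$ ways and costs a
probability $O(1/n)$. This bounds every cumulant by a weighted \emph{first}
moment (Lemma~\ref{L:Count}), with no truncation in the dimension of the
simplices. Asymptotic normality follows at once. For tightness it remains to know
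the volume of the set of simplices with filtration time at most $t$, and by
scaling this is a monomial in $t$. Thus the \v Cech complex is no harder than the
Vietoris-Rips complex. The proof of the FCLT uses only
Lemmas~\ref{L:Count}--\ref{L:Modulus}, the covariance computation in the appendix
and textbook facts.

The general methods are known. Cumulant bounds through dependency graphs go back
to Janson \cite{Janson}. For $U$-statistics of fixed order, see Last et al.\
\cite{LPST} in the Poisson case and Liu and Privault \cite{LP} in the binomial
case. Monotonicity as a tool for tightness appears in Davydov \cite{Davydov}, and
its combination with fourth cumulants is familiar in stochastic geometry; see
Biscio et al.\ \cite{BCHS}, Bonnet et al.\ \cite{BHRW} and Bhattacharjee et al.\
\cite{BGH}. Our contribution is the form of Lemma~\ref{L:Count}, which covers all
dimensions and both sampling schemes, and the observation that it reduces the
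geometric input to scaling.

We also deduce the remaining theorems of \cite{KRP} from the same lemmas. For the
functional approximation this gives a stronger bound, which removes the rate
conditions on the density estimator from the functional bootstrap. For the normal
approximation we adapt arguments of Barbour et al.\ \cite{BKR}, Tikhomirov
\cite{Tikhomirov}, R\"ollin \cite{Roellin} and Eichelsbacher and Redno{\ss}
\cite{ER}.

Section~\ref{S:Notation} fixes the notation and Section~\ref{S:Results} states
the results. The proofs occupy Section~\ref{S:Technical} and
Appendix~\ref{S:Appendix}.

\section{Notation and definitions}\label{S:Notation}
We put $[m]=\{1,\dots,m\}$. Cardinality is denoted by $\#$, the Lebesgue measure
of a set by $|\cdot|$, and closed balls by $B(x,t)$. Sets of labels
$I,J,\dots$ are finite and non-empty, and $Y_I=(Y_i:i\in I)$.

The filtration time $r(\sigma)$ of a finite set $\sigma\subset\R^d$ is the radius
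of its smallest enclosing ball in the \v Cech case and its diameter in the
Vietoris-Rips case. Apart from measurability, we use only that
\begin{equation}\label{E:r}
 r(x+a\sigma)=a\,r(\sigma)\quad(x\in\R^d,\ a>0),\qquad
 \tfrac12\diam\sigma\le r(\sigma)\le\diam\sigma .
\end{equation}
The complex $\cK_t(P)$ consists of the non-empty $\sigma\subseteq P$ with
$r(\sigma)\le t$, and $\chi(\cK)=\sum_{\sigma\in\cK}(-1)^{\#\sigma-1}$.

Let $X_1,X_2,\dots$ be iid with a bounded density $\kappa$ on $\R^d$ and set
$Y_i=n^{1/d}X_i$. In the \emph{binomial scheme} $N=n$. In the \emph{Poisson
scheme} $N$ is an independent Poisson variable with mean $n$. For
$\cK_{t,n}=\cK_t(\{Y_1,\dots,Y_N\})$ we have almost surely
\begin{equation}\label{E:Sum}
 \chi(\cK_{t,n})=\sum_{I\subseteq[N]}h_t(Y_I),\qquad
 h_t(x_1,\dots,x_k)=(-1)^{k-1}\ind{r(\{x_1,\dots,x_k\})\le t}.
\end{equation}
We fix $T\in(0,\infty)$ and write $\ol\chi_{\kappa,n}$ for \eqref{E:Process} when
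the density matters.

The limit is described as in \cite{KRP}. Let $\cP,\cP'$ be independent Poisson
processes of unit intensity on $\R^d$. For $z\in\Z^d$ let
$Q(z)=z+[-1/2,1/2]^d$ and $\cP^z=(\cP\setminus Q(z))\cup(\cP'\cap Q(z))$. Let
$\cF_z$ be generated by the $\cP\cap Q(y)$ with $y\in\Z^d$ and $y\preceq z$ in
the lexicographic order. Put
\begin{align*}
 \Delta_\infty(t)&=\chi(\cK_t((\cP\cup\{0\})\cap\Lambda))
                  -\chi(\cK_t(\cP\cap\Lambda)),\\
 \fD_\infty(t,z)&=\chi(\cK_t(\cP\cap\Lambda))-\chi(\cK_t(\cP^z\cap\Lambda)),
\end{align*}
where $\Lambda$ is a cube containing $B(0,2t)$, respectively $B(z,2t+\sqrt d)$.
The choice of $\Lambda$ is immaterial, because simplices without a modified
vertex cancel. Finally,
\[
 \alpha(t)=\E[\Delta_\infty(t)],\qquad
 \gamma(s,t)=\E\big[\,\E[\fD_\infty(s,0)\mid\cF_0]\;
                      \E[\fD_\infty(t,0)\mid\cF_0]\,\big].
\]

We write $\cN_{0,1}$ for the standard normal law, and $d_K$ and $d_W$ for the
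Kolmogorov and the Kantorovich-Wasserstein distance on $\R$. The
Kantorovich-Wasserstein distance on $D([0,T])$ with the supremum norm is
$d_W^{\fD}$. The modulus of continuity of a function $f$ on $[0,T]$ is
$\omega(f,\delta)=\sup_{|t-s|\le\delta}|f(t)-f(s)|$, and $c_m(F)$ is the $m$th
cumulant of a random variable $F$.

\section{Main results}\label{S:Results}
Every statement holds for both filtrations and both sampling schemes.

\subsection{Approximation and central limit theorems}
The first result compares two densities, uniformly in the filtration parameter.

\begin{theorem}[Functional approximation]\label{T:Approx}
Let $\kappa,\nu$ be densities bounded by $K$. There are a coupling of the two
samples and a constant $C=C(d,T,K)$ such that, for all $n$,
\[
 \E\Big[\sup_{t\in[0,T]}|\ol\chi_{\kappa,n}(t)-\ol\chi_{\nu,n}(t)|^2\Big]
 \le C\|\kappa-\nu\|_1 .
\]
Hence $d_W^{\fD}(\ol\chi_{\kappa,n},\ol\chi_{\nu,n})\le
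(C\|\kappa-\nu\|_1)^{1/2}$, and the same bound holds for $d_W$ at each $t$.
\end{theorem}

On the unit cube $\|\kappa-\nu\|_1\le\|\kappa-\nu\|_\infty$, so this contains
Theorems 3.1 and 3.3 of \cite{KRP}. The bound in the latter is of order
$J\|\kappa-\nu\|_\infty+nJ^{-1}\|\kappa-\nu\|_\infty^2$ with a free integer
$J\ge1$. For the same reason, the next result with $K=\|\kappa\|_\infty+1$
contains \cite[Theorem 3.2]{KRP}.

\begin{theorem}[Normal approximation]\label{T:Normal}
Let $\kappa$ be a density bounded by $K$ and let $t\in(0,T]$. There are
$\rho,C>0$ such that, for all $n$ and all densities $\nu$ bounded by $K$ with
$\|\kappa-\nu\|_1\le\rho$,
\begin{align}
 d_K\big(\ol\chi_{\nu,n}(t)/\sigma_{\nu,n},\cN_{0,1}\big)
 +d_W\big(\ol\chi_{\nu,n}(t)/\sigma_{\nu,n},\cN_{0,1}\big)&\le Cn^{-1/2},
 \label{E:BE}\\
 d_K\big(\ol\chi_{\kappa,n}(t),\ol\chi_{\nu,n}(t)\big)
 &\le C\big(n^{-1/2}+\|\kappa-\nu\|_1^{1/2}\big).\label{E:Kol}
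\end{align}
Here $\sigma_{\nu,n}^2=\Var(\ol\chi_{\nu,n}(t))$. This is positive for all $n$
beyond a threshold independent of $\nu$, and \eqref{E:BE} is asserted whenever it
is positive.
\end{theorem}

We come to the main theorem. It is \cite[Theorem 3.4]{KRP}, without the
assumptions on the support of $\kappa$ and on its approximation by step
functions.

\begin{theorem}[Functional central limit theorem]\label{T:FCLT}
Let $\kappa$ be a bounded density on $\R^d$, let $Z$ have density $\kappa$, and
put $\tau=\kappa(Z)^{1/d}$. Then $\ol\chi_n$ converges in distribution, in the
Skorohod $J_1$-topology on $D([0,T])$, to a centered Gaussian process $\fG$ with
\begin{equation}\label{E:Cov}
 \E[\fG(s)\fG(t)]=\E[\gamma(\tau s,\tau t)]
 -\vartheta\,\E[\alpha(\tau s)]\,\E[\alpha(\tau t)],
\end{equation}
where $\vartheta=0$ in the Poisson scheme and $\vartheta=1$ in the binomial
scheme. The function $\gamma$ is bounded on compact sets, and $\E[\fG(t)^2]>0$
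for $t\in(0,T]$. The process $\fG$ has a modification whose paths are
$\beta$-H\"older continuous for every $\beta\in(0,1/2)$.
\end{theorem}

\subsection{The bootstrap}
Let $\hat\kappa_n$ be a density estimated from the sample. The smooth bootstrap
draws a new sample from $\hat\kappa_n$ by the same scheme. Let $\ol\chi_n^*$ be
the resulting process \eqref{E:Process}. Its centering and its law are taken
conditionally on the original sample.

\begin{corollary}[Validity of the bootstrap]\label{C:Boot}
Let $\kappa$ be bounded by $K$ and let $t\in[0,T]$. There are deterministic
constants $C,C_t$ such that, for all $n$, on the event
$\|\hat\kappa_n\|_\infty\le K$,
\[
 d_W^{\fD}(\ol\chi_n^*,\ol\chi_n)\le C\|\hat\kappa_n-\kappa\|_1^{1/2},\qquad
 d_K(\ol\chi_n^*(t),\ol\chi_n(t))
 \le C_t\big(n^{-1/2}+\|\hat\kappa_n-\kappa\|_1^{1/2}\big).
\]
\end{corollary}

For a uniformly consistent estimator on $[0,1]^d$, the choice
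$K=\|\kappa\|_\infty+1$ gives Theorems 3.5 and 3.6 of \cite{KRP}. Functional
consistency now requires no particular rate of convergence of $\hat\kappa_n$.

\section{Technical results}\label{S:Technical}
\textit{Convention about constants.} All densities are bounded by $K$, and
$A=K|B(0,2T)|$. Thus $Y_i$ falls into a given ball of radius $2T$ with
probability at most $A/n$. Unless we say otherwise, $C$ stands for constants
depending only on $d,T,K$, and $C_m$ may also depend on $m$.

\textit{Local sums.} Let $U_1,U_2,\dots$ be iid random elements, independent of
$N$, such that $Y_i$ is a fixed function of $U_i$. (Except in the proof of
Theorem~\ref{T:Approx}, $U_i=Y_i$.) A \emph{local sum} is a variable
\[
 F=\sum_{I\subseteq[N]}\xi_I,\qquad \xi_I=g_{\#I}(U_I),\qquad
 |\xi_I|\le\ind{\diam Y_I\le2T},
\]
with symmetric measurable functions $g_k$. The EC \eqref{E:Sum} is an example.
Since $\E|\xi_{[k]}|\le(A/n)^{k-1}$, every local sum satisfies
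\begin{equation}\label{E:Theta}
 \Theta_m(\xi):=\sum_{k\ge1}\frac{(2^mn)^k}{k!}\,\E|\xi_{[k]}|\le C_mn .
\end{equation}

\textit{A common model for both schemes.} For $\ell\ge n$ let
$\varepsilon_1,\dots,\varepsilon_\ell$ be iid Bernoulli variables with mean
$n/\ell$, independent of the $U_i$, and put
\[
 \zeta_I=\xi_I\prod_{i\in I}\varepsilon_i,\qquad
 F_\ell=\sum_{I\subseteq[\ell]}\zeta_I .
\]
Then $F_\ell$ has the law that $F$ would have for
$N\sim\operatorname{Bin}(\ell,n/\ell)$. The choice $\ell=n$ is the binomial
scheme. As $\ell\to\infty$, the law and all moments of $F_\ell$ converge to those
of $F$ in the Poisson scheme. This is dominated convergence: $|F|\le2^N$, and the
binomial weight of $k$ is at most $n^k/k!$ and tends to the Poisson weight.

Call a tuple $(I_1,\dots,I_m)$ of subsets of $[\ell]$ \emph{connected} if it
cannot be split into two non-empty subfamilies with disjoint unions. We write
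$V=I_1\cup\dots\cup I_m$.

\begin{lemma}[Counting connected tuples]\label{L:Count}
For every $m\ge1$ and every partition $\pi$ of $[m]$,
\begin{equation}\label{E:Count}
 \sum_{(I_1,\dots,I_m)\ \mathrm{connected}}\#V\;
 \prod_{b\in\pi}\E\Big[\prod_{j\in b}|\zeta_{I_j}|\Big]
 \le e^{2^mA}\,\Theta_m(\xi).
\end{equation}
Consequently, in both schemes, $|c_m(F)|\le C_m\Theta_m(\xi)$ for every local
sum $F$.
\end{lemma}

\begin{proof}
Fix a connected tuple and renumber $I_2,\dots,I_m$ so that each of them meets the
union of its predecessors. Choose $a\in I_m$ in that union, and let $I'$ be the
possibly empty set of labels that occur only in $I_m$. Then
\[
 |\zeta_{I_m}|\le\prod_{i\in I'}\varepsilon_i\ind{\|Y_i-Y_a\|\le2T}.
\]
No other factor involves the pairs $(U_i,\varepsilon_i)$ with $i\in I'$.
Integrating them out therefore replaces $|\zeta_{I_m}|$ by $(A/\ell)^{\#I'}$.
Treating $I_{m-1},\dots,I_2$ in the same way, we get
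\[
 \prod_{b\in\pi}\E\Big[\prod_{j\in b}|\zeta_{I_j}|\Big]
 \le(A/\ell)^{v}\,\E|\zeta_{I_1}|,\qquad v=\#(V\setminus I_1).
\]
Given $I_1$ and $v$, there are at most $\binom{\ell}{v}$ choices of $V$, and then
at most $2^{(m-1)\#V}$ choices of $I_2,\dots,I_m$. Also $\#V\le2^{\#V}$. With
$k=\#I_1$, the left side of \eqref{E:Count} is thus at most
\[
 \sum_{k\ge1}\binom{\ell}{k}\Big(\frac n\ell\Big)^k\E|\xi_{[k]}|
 \sum_{v\ge0}\binom{\ell}{v}\Big(\frac A\ell\Big)^v2^{m(k+v)}
 \le\Theta_m(\xi)\,e^{2^mA}.
\]
By multilinearity, $c_m(F_\ell)$ is the sum over all tuples of the joint
cumulants
\[
 \sum_\pi(-1)^{\#\pi-1}(\#\pi-1)!\prod_{b\in\pi}
 \E\Big[\prod_{j\in b}\zeta_{I_j}\Big].
\]
A joint cumulant vanishes if its arguments split into two independent groups, so
only connected tuples contribute. Apply \eqref{E:Count}, and take $\ell=n$ or let
$\ell\to\infty$.
\end{proof}

\subsection{Continuity properties of the simplex counts}
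Call the label $i$ \emph{marked} if $U_i$ lies in a given measurable set, and let
$q$ be the probability of this event. (For the FCLT all labels are marked.) Let
$S^+(t)$, respectively $S^-(t)$, be the number of sets $I\subseteq[N]$ of odd,
respectively even, size that contain a marked label and satisfy $r(Y_I)\le t$.
Let $S$ be either of these non-decreasing processes, and put $\ol S=S-\E[S]$.

\begin{lemma}[Increments]\label{L:Incr}
For $0\le s\le t\le T$ and $m\ge1$ we have
$|c_m(S(t)-S(s))|\le C_m\,nq\,(t-s)$.
\end{lemma}

\begin{proof}
Let $k\ge1$ and $E_t=\{y\in(\R^d)^k:r(\{0,y_1,\dots,y_k\})\le t\}$. By
\eqref{E:r}, $E_t=(t/T)E_T$ and $E_T\subseteq B(0,2T)^k$. Hence
\[
 |E_t\setminus E_s|=|E_T|\big((t/T)^{dk}-(s/T)^{dk}\big)
 \le|B(0,2T)|^k\,dk\,(t-s)/T .
\]
The increment $S(t)-S(s)$ is a local sum with $\xi_{[1]}=0$. Choose a marked
label $i\in[k+1]$ and condition on $U_i$. The other $k$ points have density at
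most $K/n$, so
\[
 \E|\xi_{[k+1]}|\le(k+1)\,q\,(K/n)^k|E_t\setminus E_s|
 \le(k+1)\,q\,(A/n)^k\,dk\,(t-s)/T .
\]
Thus $\Theta_m(\xi)\le C_mnq(t-s)$, and Lemma~\ref{L:Count} applies.
\end{proof}

\begin{lemma}[Modulus of continuity]\label{L:Modulus}
For every integer $j\ge0$ with $2^j\le nq$,
\[
 \big\|\omega(\ol S,2^{-j}T)\big\|_{L^4}\le C\,(nq)^{1/2}\,2^{-j/4}.
\]
\end{lemma}

\begin{proof}
Choose $L$ with $2^L\le nq<2^{L+1}$. For $0\le l\le L$ divide $[0,T]$ into $2^l$
equal intervals, and let $M_l$ be the largest absolute increment of $\ol S$ over
one of them. By Lemma~\ref{L:Incr} and $nq2^{-l}\ge1$, each of these increments
has fourth moment $3c_2^2+c_4\le C(nq2^{-l})^2$. Summing over the intervals gives
\[
 \|M_l\|_{L^4}\le C(nq)^{1/2}2^{-l/4}.
\]
Let $t_l$ be $t$ rounded down to a multiple of $2^{-l}T$. Then
$|\ol S(t_l)-\ol S(t_{l-1})|\le M_l$. Since $S$ is non-decreasing and its mean
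grows by at most $Cnq2^{-L}\le 2C$ over an interval of level $L$, we also have
$|\ol S(t)-\ol S(t_L)|\le M_L+2C$. Finally, if $|t-s|\le2^{-j}T$, then $s_j$ and
$t_j$ are equal or adjacent. Altogether
$\omega(\ol S,2^{-j}T)\le 4C+4\sum_{l=j}^LM_l$. Take norms and note that
$1\le(nq)^{1/2}2^{-j/4}$.
\end{proof}

\subsection{Approximation properties}
\begin{proof}[Proof of Theorem~\ref{T:Approx}]
Let $U_i=(X_i,X_i')$ be iid maximal couplings of $\kappa$ and $\nu$, and use the
same $N$ for both samples. Mark $i$ if $X_i\ne X_i'$, so that
$q=\|\kappa-\nu\|_1/2$. Sets without a marked label contribute equally to both
ECs. Hence
\[
 n^{1/2}(\ol\chi_{\kappa,n}-\ol\chi_{\nu,n})
 =\ol S^+_\kappa-\ol S^-_\kappa-\ol S^+_\nu+\ol S^-_\nu,
\]
where the subscript indicates the sample used. The left side vanishes at $t=0$,
so it suffices to show $\E[\omega(\ol S,T)^2]\le Cnq$ for each of the four
processes. For $nq\ge1$ this is Lemma~\ref{L:Modulus} with $j=0$. For $nq<1$ put
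$R=S(T)-S(0)$. Then $\omega(\ol S,T)\le R+\E[R]$, and
$\E[R^2]=c_2(R)+c_1(R)^2\le Cnq$ by Lemma~\ref{L:Incr}.
\end{proof}

\subsection{Asymptotic normality}
\begin{proof}[Proof of Theorem~\ref{T:FCLT}]
By Proposition~\ref{P:Cov}, the covariances of $\ol\chi_n$ converge to the right
side of \eqref{E:Cov}. This is therefore the covariance of a centered Gaussian
process $\fG$. The same proposition gives the claims on boundedness and
positivity.

\textit{Finite-dimensional distributions.} If $\sum_j|a_j|\le1$, then
$\sum_ja_j\chi(\cK_{t_j,n})$ is a local sum. By Lemma~\ref{L:Count} and
\eqref{E:Theta}, the cumulants of $\sum_ja_j\ol\chi_n(t_j)$ of order $m\ge3$ are
$O(n^{1-m/2})$ and tend to zero. The method of moments and the Cram\'er-Wold
device show that the finite-dimensional distributions converge to those of $\fG$.

\textit{Regularity of the limit.} Mark all labels, so that $q=1$ and
$\ol\chi_n=n^{-1/2}(\ol S^+-\ol S^-)$. Lemma~\ref{L:Incr} with $m=2$ gives
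$\E[(\fG(t)-\fG(s))^2]\le C|t-s|$ in the limit. As $\fG$ is Gaussian,
$\E[(\fG(t)-\fG(s))^{2m}]\le C_m|t-s|^m$ for every $m$. The Kolmogorov-Chentsov
theorem provides the H\"older continuous modification.

\textit{Tightness.} By Lemma~\ref{L:Modulus},
$\E[\omega(\ol\chi_n,2^{-j}T)]\le C2^{-j/4}$ for $n\ge2^j$. Thus
\[
 \lim_{\delta\to0}\limsup_{n\to\infty}\E[\omega(\ol\chi_n,\delta)]=0 .
\]
For c\`adl\`ag processes whose finite-dimensional distributions converge to those
of a continuous process, this condition implies convergence in the
$J_1$-topology \cite[Theorems 15.1 and 15.5]{Billingsley}.
\end{proof}

The FCLT does not depend on the rest of this section. In the next proof, the
expansion \eqref{E:Stein} follows \cite{BKR}, and its use for characteristic
functions follows \cite{Tikhomirov,Roellin,ER}. Lemma~\ref{L:Count} bounds all
the error terms.

\begin{proof}[Proof of Theorem~\ref{T:Normal}]
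Here constants may also depend on $\kappa$ and $t$. By Proposition~\ref{P:Cov},
$\sigma_{\kappa,n}$ has a positive limit, and by Theorem~\ref{T:Approx},
$|\sigma_{\nu,n}-\sigma_{\kappa,n}|\le C\|\kappa-\nu\|_1^{1/2}$. So there are
$c,\rho,n_0>0$ with $\sigma_{\nu,n}>c$ for all $n\ge n_0$ and all admissible
$\nu$. Smaller $n$ are covered by enlarging $C$, since $d_K\le1$, and $d_W\le2$
for standardized variables. Centered normal laws with standard deviations $x,y$
have Kolmogorov distance at most $|x-y|/\min(x,y)$. Hence \eqref{E:Kol} follows
from \eqref{E:BE} by the triangle inequality.

Both distances in \eqref{E:BE} are lower semicontinuous under weak convergence.
It therefore suffices to bound them for the standardized sum $F_\ell$, where
$\xi_I=h_t(Y_I)$ and the sample has density $\nu$, uniformly over those $\ell$
with $\Var(F_\ell)\ge c^2n$. Put
\[
 \eta_I=\frac{\zeta_I-\E[\zeta_I]}{\Var(F_\ell)^{1/2}},\qquad
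 W=\sum_I\eta_I,\qquad W_I=\sum_{H:\,H\cap I\ne\emptyset}\eta_H .
\]
For $k\in[\ell]$ let $R_k$ be the sum of
$(|\eta_I\eta_J|+\E|\eta_I\eta_J|)\,|\eta_H|$ over the connected triples
$(I,J,H)$ whose union contains $k$. Two such triples form a connected $6$-tuple,
and a given tuple occurs for at most $\#V$ values of $k$. Insert
$|\eta_I|\le Cn^{-1/2}(|\zeta_I|+\E|\zeta_I|)$ and multiply out. Then
\eqref{E:Count} with $m=3$ and $m=6$, together with \eqref{E:Theta}, gives
\begin{equation}\label{E:R}
 \sum_k\E[R_k]\le Cn^{-1/2},\qquad\sum_k\E[R_k^2]\le Cn^{-2}.
\end{equation}

Let $f$ have a Lipschitz derivative. Since $\eta_I$ is centered and independent
of $W-W_I$,
\[
 \E[Wf(W)]=\sum_I\E\big[\eta_I(f(W)-f(W-W_I))\big]
 =\sum_{I\cap J\ne\emptyset}\int_0^1\E[\eta_I\eta_Jf'(W-\theta W_I)]\dd\theta .
\]
Moreover, $\eta_I\eta_J$ is independent of $W-W_{I\cup J}$, and
$\sum_{I\cap J\ne\emptyset}\E[\eta_I\eta_J]=1$. It follows that
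$\E[Wf(W)-f'(W)]=\E[\Psi_f]$, where
\begin{equation}\label{E:Stein}
\begin{split}
 \Psi_f=\sum_{I\cap J\ne\emptyset}\int_0^1\Big\{
 &\eta_I\eta_J\big(f'(W-\theta W_I)-f'(W-W_{I\cup J})\big)\\
 &-\E[\eta_I\eta_J]\big(f'(W)-f'(W-W_{I\cup J})\big)\Big\}\dd\theta .
\end{split}
\end{equation}
In each difference the arguments differ by at most
$\sum_{H:\,H\cap(I\cup J)\ne\emptyset}|\eta_H|$. Hence
$|\Psi_f|\le\|f''\|_\infty\sum_kR_k$. Stein's bound
$d_W(W,\cN_{0,1})\le\sup\{|\E[Wf(W)-f'(W)]|:\|f''\|_\infty\le2\}$, see
\cite[Theorem 3.1]{Ross}, and \eqref{E:R} settle the claim for $d_W$.

For $d_K$ take $f(w)=e^{\ii uw}/(\ii u)$ with $u>0$. Then
$\Psi_f=e^{\ii uW}G_u$, where $G_u$ is \eqref{E:Stein} with $W$ replaced by $0$
and the $W_I$, $W_{I\cup J}$ unchanged. Obtain $G_{u,k}$ from $G_u$ by deleting
the terms with $k\in I\cup J$, and by deleting every $\eta_H$ with $k\in H$ from
the exponents of the other terms. Then $G_{u,k}$ does not depend on
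$(U_k,\varepsilon_k)$, and $|G_u-G_{u,k}|\le2uR_k$. The Efron-Stein inequality
and \eqref{E:R} give
\[
 \E|G_u-\E[G_u]|^2\le\sum_k\E|G_u-G_{u,k}|^2\le Cu^2n^{-2}.
\]
So the continuous functions $a(u)=\E[G_u]$ and
$b(u)=\E[(G_u-a(u))e^{\ii uW}]$ satisfy $|a(u)|\le Cun^{-1/2}$ and
$|b(u)|\le Cun^{-1}$. For $\varphi(u)=\E[e^{\ii uW}]$, the identity preceding
\eqref{E:Stein} reads $-\varphi'/u-\varphi=a\varphi+b$. Hence
$\psi(u)=\varphi(u)-e^{-u^2/2}$ solves
\[
 \psi'=-u(1+a)\psi-u\big(ae^{-u^2/2}+b\big),\qquad\psi(0)=0 .
\]
Let $u_0=c'n^{1/2}$, with a constant $c'>0$ so small that $|a|\le1/2$ on
$(0,u_0]$. On this interval, variation of constants yields
\[
 |\psi(u)|\le\int_0^ue^{-(u^2-v^2)/4}\,v\big(|a(v)|e^{-v^2/2}+|b(v)|\big)\dd v
 \le C\big(n^{-1/2}u^3e^{-u^2/4}+n^{-1}u\big).
\]
By Esseen's smoothing inequality \cite[Section XVI.3]{Feller},
\[
 d_K(W,\cN_{0,1})\le\frac2\pi\int_0^{u_0}\frac{|\psi(u)|}{u}\dd u
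 +\frac{24}{\pi\sqrt{2\pi}\,u_0}\le Cn^{-1/2}.\qedhere
\]
\end{proof}

\subsection{Results on the bootstrap}
\begin{proof}[Proof of Corollary~\ref{C:Boot}]
Condition on the sample, and apply Theorem~\ref{T:Approx} and \eqref{E:Kol} with
$\nu=\hat\kappa_n$. If $\|\hat\kappa_n-\kappa\|_1>\rho$, the bound on $d_K$ holds
as soon as $C_t\ge\rho^{-1/2}$. At $t=0$ both variables have the law of
$n^{-1/2}(N-n)$.
\end{proof}

\appendix
\section{The limiting covariance}\label{S:Appendix}
In the Poisson case, the series in Step 1 below is that of Thomas and Owada
\cite{TO}. Its arrangement as a sum of squares corresponds to the chaos expansion
of a $U$-statistic, see Reitzner and Schulte \cite{RS}. Step 2 uses the
martingale differences of \cite{PY} and serves only to match the formula in
\cite{KRP}.

\begin{proposition}\label{P:Cov}
Let $\kappa$ be a bounded density. Then $\Cov(\ol\chi_n(s),\ol\chi_n(t))$
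converges to the right side of \eqref{E:Cov}, which is positive for $s=t>0$. The
function $\gamma$ is bounded on compact sets.
\end{proposition}

\begin{proof}
An integral over $(\R^d)^0$ means evaluation. For $j\ge1$ and
$x\in(\R^d)^{j-1}$ define
\[
 f_{t,j}(x)=\sum_{k\ge0}\frac1{k!}\int_{(\R^d)^k}h_t(0,x,y)\dd y,\qquad
 \Gamma(s,t)=\sum_{j\ge1}\frac1{j!}\int f_{s,j}(x)f_{t,j}(x)\dd x .
\]
We have $|h_t|\le1$, and $h_t(0,x,y)=0$ unless all points lie in $B(0,2t)$. So
these series converge absolutely and $\Gamma$ is bounded on compact sets. The
variable $\Delta_\infty(t)$ is the sum of $h_t(0,\sigma)$ over all finite
$\sigma\subset\cP$, including the empty set. Taking expectations gives
$\alpha(t)=f_{t,1}$.

\textit{Step 1. The limit is \eqref{E:Cov} with $\Gamma$ in place of $\gamma$.}
Classify pairs $(I,J)$ by $j=\#(I\cap J)$, $k=\#(I\setminus J)$ and
$l=\#(J\setminus I)$, and put $v=j+k+l$. The set $[N]$ contains
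$(N)_v/(j!\,k!\,l!)$ pairs of this type, where $(N)_v=N(N-1)\cdots(N-v+1)$. In
the binomial scheme, disjoint pairs have covariance zero. In the Poisson scheme
$\E[(N)_v]=n^v$, so the disjoint pairs contribute exactly the product of the
means to the mixed second moment. In both cases
\begin{equation}\label{E:Exact}
 \Cov(\ol\chi_n(s),\ol\chi_n(t))=\sum_{j\ge1,\ k,l\ge0}
 \frac{\E[(N)_v]}{n\,j!\,k!\,l!}
 \Big(\E[h_s(Y_I)h_t(Y_J)]-\vartheta\,\E[h_s(Y_I)]\,\E[h_t(Y_J)]\Big),
\end{equation}
where $(I,J)$ is any pair of the given type with $I\cup J=[v]$ and $1\in I\cap J$.

Let $g$ be a translation invariant function of $v$ points with $|g|\le1$, which
vanishes unless all points are within distance $2T$ of the first. A change of
variables gives
\begin{equation}\label{E:Limit}
\begin{split}
 n^{v-1}\E[g(Y_{[v]})]
 &=\iint g(0,y)\,\kappa(x)\prod_{i=1}^{v-1}\kappa(x+n^{-1/d}y_i)\dd x\dd y\\
 &\longrightarrow\E[\kappa(Z)^{v-1}]\int g(0,y)\dd y,
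\end{split}
\end{equation}
and the left side is at most $A^{v-1}$ in absolute value. The convergence holds
because $\kappa$ is bounded and translation is continuous in $L^1(\R^d)$.

Apply \eqref{E:Limit} to the three expectations in the bracket in
\eqref{E:Exact}. The ratio $\E[(N)_v]/n^v$ is at most $1$ and tends to $1$. So
the terms are bounded by $C^v/(j!\,k!\,l!)$, and we may pass to the limit
termwise. The term with $\vartheta$ is of order
$n^{v-1}n^{-(j+k-1)}n^{-(j+l-1)}=n^{1-j}$ and survives only for $j=1$. By
\eqref{E:r}, multiplying the filtration parameters by $\tau$ multiplies an
integral over $p$ points by $\kappa(Z)^p$. The first terms therefore add up to
$\E[\Gamma(\tau s,\tau t)]$ in the limit, and the second to
$\vartheta\,\E[f_{\tau s,1}]\,\E[f_{\tau t,1}]$, as claimed.

\textit{Step 2. $\Gamma=\gamma$.} Let $s,t\ge0$; as $T$ was arbitrary, we may
assume $s,t\le T$. Let $\Lambda=[-L-\frac12,L+\frac12]^d$ with an integer $L$,
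and let $n=(2L+1)^d$. Up to a shift, $\cP\cap\Lambda$ is the dilated Poisson
sample for the uniform density on $[0,1]^d$. So
$\chi_t=\chi(\cK_t(\cP\cap\Lambda))$ satisfies
$n^{-1}\Cov(\chi_s,\chi_t)\to\Gamma(s,t)$ as $L\to\infty$, by Step 1. Revealing
the unit cubes in lexicographic order decomposes $\chi_t$ into orthogonal
martingale differences:
\[
 \chi_t-\E[\chi_t]=\sum_{z\in\Lambda\cap\Z^d}
 \E\big[\chi_t-\chi(\cK_t(\cP^z\cap\Lambda))\mid\cF_z\big].
\]
If $B(z,2T+\sqrt d)\subseteq\Lambda$, the difference inside the conditional
expectation is $\fD_\infty(t,z)$. By translation invariance, such a site
contributes exactly $\gamma(s,t)$ to $\Cov(\chi_s,\chi_t)$. At each of the $o(n)$
other sites the difference is at most $2^M$ in absolute value, where $M$ is the
Poisson number of points of $\cP\cup\cP'$ in $B(z,2T+\sqrt d)$. These sites
contribute $O(1)$ each. Hence $\Gamma(s,t)=\gamma(s,t)$.

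\textit{Step 3. Positivity.} For $t>0$ we now have
\[
 \gamma(t,t)-\alpha(t)^2=\sum_{j\ge2}\frac1{j!}\int f_{t,j}(x)^2\dd x .
\]
Suppose that this is zero. The entire function
$\Phi(\lambda)=\sum_{k\ge0}\frac{\lambda^k}{k!}\int_{(\R^d)^k}h_t(0,y)\dd y$ then
satisfies $\Phi^{(j-1)}(1)=\int f_{t,j}(x)\dd x=0$ for all $j\ge2$, so it is
constant. But $\Phi'(0)=-|\{y:r(\{0,y\})\le t\}|<0$ by \eqref{E:r}. Thus
$\gamma(t,t)>\alpha(t)^2$ for all $t>0$. Since $\tau>0$ almost surely, Jensen's
inequality shows that in both schemes the limit variance is at least
$\E[\gamma(\tau t,\tau t)-\alpha(\tau t)^2]>0$.
\end{proof}

\end{document}
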